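\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{On the Convergence and Accuracy of Effective Locality in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective locality is the formal statement that integrating out the gluons
leaves a contact interaction, and that Halpern's functional integral then
reduces to ordinary integrals. We prove that these singular integrals converge
absolutely for SU(3), and do not for SU(2). On a Euclidean lattice of cells,
the SU(3) contact formula becomes an identity between convergent integrals at
every coupling, with dynamical quarks and without gauge fixing. The reduction
to independent cells is not exact. For SU($N$), $N\ge3$, at strong coupling
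and large quark mass, we prove that it is the first term of a convergent
series. Keeping only the cells within distance $r$ of the inserted fields
gives quark and gluon correlation functions with an error exponentially small
in $r$, uniformly in the volume.
\end{abstract}

\maketitle

\section{Introduction}

Fried, Gattobigio, Grandou and Sheu~\cite{FGGS}, extending a quenched eikonal
calculation~\cite{Eikonal}, argued that every quark amplitude of QCD is
``effectively local''. Their statement has two parts. First, at fixed Halpern
field $\chi^a_{\mu\nu}$ the gluon propagator is replaced by the contact kernel
$(f\cdot\chi)^{-1}$, accompanied by a determinant, as in the older
field-strength formulations~\cite{Halpern,RLS}. Second, the values of $\chi$
away from the quarks cancel against the normalization, so that only a product
of ordinary integrals survives.

The contact formula has since been extended to gluon sources~\cite{Gluon}.
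Quenched amplitudes~\cite{FGS} and the gluon propagator~\cite{GGH} have been
computed at leading order in strong coupling, with the measure on $\chi$
replaced by an orthogonally invariant random matrix ensemble. The
review~\cite{Review} describes the general statement as still formal, and two
questions remain open in these works. The weight $\det(f\cdot\chi)^{-1/2}$ is
infinite on a singular hypersurface: do the integrals exist? The integrand
also contains $\partial\chi$, which couples different points: what error is
made in reducing it to ordinary integrals?

The closest rigorous results concern other integrals. For one space-time point
without derivatives, the integral over $A$ is the Yang--Mills matrix integral,
whose convergence was studied by Krauth and Staudacher~\cite{KS} and proved by
Austing and Wheater~\cite{AW}. Its convergence does not imply absolute
convergence of the oscillating integral over $\chi$. For Wilson's compact
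action there is a convergent strong-coupling expansion~\cite{OS}, and the links
can be integrated out with auxiliary fields~\cite{VdF}. Both constructions
rest on compactness, and neither involves $(f\cdot\chi)^{-1}$.

We answer the two questions below. (A) For SU(3) the local integrals converge
absolutely, and the contact formula is exact at every coupling and quark mass.
(B) The cells do not decouple at any finite coupling. (C) At strong coupling
and large quark mass, correlation functions are given by finitely many
ordinary integrations up to an exponentially small error, with no quenched or
eikonal approximation. The integrability in (A) is a property of the
polynomial $\det(f\cdot\chi)$ and needs no regulator. The other statements are
Euclidean and hold at fixed cell size.

Section~\ref{sec:Z} defines the generating functional and shows that it is
finite. Section~\ref{sec:quarks} expresses the quark Green's functions through
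it. Statements (A)--(C) are derived in Section~\ref{sec:EL}, with the help of
two estimates proved in the Appendices. Section~\ref{sec:end} discusses their
scope.

\section{QCD Generating Functional on Cells}\label{sec:Z}

The measure $d[\chi]$ of Refs.~\cite{FGGS,Review} is a product over space-time
cells. We take the cells to have unit size and label them by a finite set
$\Lambda\subset\mathbb Z^4$, outside which all fields vanish. Put $n=N^2-1$
and $[A,B]^a=f^{abc}A^bB^c$. After rescaling $A\to g^{-1/2}A$, the field
strength is
\begin{equation}\label{F}
F_{\mu\nu}(x)=[A_\mu(x),A_\nu(x)]
+\epsilon\,(\nabla_\mu A_\nu-\nabla_\nu A_\mu)(x),\qquad \epsilon=g^{-1/2},
\end{equation}
where $\nabla_\mu A(x)=A(x+\hat\mu)-A(x)$. This is a noncompact discretization
of the kind used in Ref.~\cite{PSS}. It keeps the commutator at one point,
which is what makes Halpern's kernel local. With
$|F|^2=\sum_{\mu<\nu}\sum_a(F^a_{\mu\nu})^2$ and a real source $j$, define
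\begin{equation}\label{Z}
Z_\Lambda[j]=\int\prod_{x\in\Lambda}d^{4n}A(x)\,
e^{-\frac12|F(x)|^2+ij(x)\cdot A(x)} .
\end{equation}
No gauge-fixing or mass term is added. Below, $C$ and $c$ denote positive
constants independent of $\Lambda$, $g$ and the quark mass.

Because the action has flat directions, the finiteness of \eqref{Z} needs
proof. As a function of $A=A(x)$, Eq.~\eqref{F} has the form
\begin{equation}\label{FB}
F_{\mu\nu}=[A_\mu,A_\nu]+\epsilon(A_\mu-A_\nu)+B_{\mu\nu},
\end{equation}
where $B$ depends only on the forward neighbors $A(x+\hat\mu)$.
Appendix~\ref{app:A} shows that, for $N\ge3$ and $0\le\alpha<4N-8$,
\begin{equation}\label{M}
M_\alpha:=\sup_{\epsilon\ge0,\;B}\int d^{4n}A\,(1+|A|)^\alpha\,
e^{-\frac14|F|^2}<\infty .
\end{equation}
This is the range of moments obtained in Ref.~\cite{AW} for $\epsilon=B=0$.
What we need is the uniformity in $B$.

Integrate the cells in order of increasing $x_1+x_2+x_3+x_4$, bounding each
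integral by \eqref{M}. When the turn of $A(x)$ comes, the factors containing
$F(x-\hat\mu)$ have already been removed, so \eqref{M} applies again. Hence
$0<Z_\Lambda[0]\le M_0^{|\Lambda|}$ for all $g>0$. In the same way, the
derivatives of $Z_\Lambda[j]$ of order at most two in each cell exist.

Halpern's representation is $e^{-|F|^2/2}=\int d\gamma(\chi)\,e^{i\chi\cdot F}$,
where $\gamma$ is the standard Gaussian measure on the $6n$ components of the
antisymmetric tensor $\chi^a_{\mu\nu}$. Summation by parts gives
\begin{equation}\label{KQ}
\sum_x(\chi\cdot F+j\cdot A)=\sum_x\Big(\tfrac12A\cdot K(\chi)A+Q\cdot A\Big),
\end{equation}
with
\begin{equation}\label{KQdef}
K(\chi)^{ab}_{\mu\nu}=f^{abc}\chi^c_{\mu\nu},\qquad
Q_\nu(x)=j_\nu(x)+\epsilon\sum_\mu
\big[\chi_{\mu\nu}(x-\hat\mu)-\chi_{\mu\nu}(x)\big].
\end{equation}
The matrix $K=f\cdot\chi$ is real and symmetric, of size $4n$.

\section{Representation of Quark Green's Functions}\label{sec:quarks}

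We include $N_f$ flavors of Wilson quarks, with weight
$\exp\sum_x[-\bar\psi(x)\psi(x)+\kappa h_x]$, where $\kappa=(2m+8)^{-1}$ and
\begin{equation}
h_x=\sum_\mu\Big[\bar\psi(x)(1-\gamma_\mu)U_\mu(x)\psi(x+\hat\mu)
+\bar\psi(x+\hat\mu)(1+\gamma_\mu)U_\mu(x)^\dagger\psi(x)\Big].
\end{equation}
For the transporter we take the ordered product
\begin{equation}\label{U}
U_\mu(x)=\prod_{a=1}^n\exp\big(-i\sqrt g\,A^a_\mu(x)\,\tau^a\big)\in SU(N).
\end{equation}

Diagonalizing $\tau^a$ writes each factor of \eqref{U} as a finite sum of
plane waves in $A$. The Grassmann integral of any product of quark fields,
determinant included, is a polynomial in the entries of $U$ and $U^\dagger$.
Every unnormalized quark Green's function, and also its normalization, is
therefore a finite sum
\begin{equation}\label{sum}
\sum_k c_k\,Z_\Lambda[j_k]
\end{equation}
with real currents $j_k$. This sum plays the part that Fradkin's
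representation plays in Ref.~\cite{FGGS}. It holds for every $\kappa$, and
reduces the existence of the contact formula to a question about
$Z_\Lambda[j]$.

\section{Effective Locality}\label{sec:EL}

Insert $e^{-\delta|A(x)|^2/2}$ in each cell of \eqref{Z}. For $\delta>0$,
Fubini's theorem allows the Gaussian integral over $A$ to be done first. For
$N\ge3$, dominated convergence in \eqref{Z} then gives
\begin{equation}\label{delta}
Z_\Lambda[j]=\lim_{\delta\downarrow0}\int\prod_{x\in\Lambda}
d\gamma(\chi(x))\,\frac{(2\pi)^{2n}}{\det(\delta-iK)^{1/2}}\,
e^{-\frac12Q\cdot(\delta-iK)^{-1}Q},
\end{equation}
with the principal root taken for each eigenvalue. Since $Q$ is real and
$\operatorname{Re}(\delta-iK)^{-1}\ge0$, the factor belonging to one cell has
modulus at most $(2\pi)^{2n}|\det K|^{-1/2}$.

Appendix~\ref{app:B} proves for SU(3) that $|\det K|^{-s}$ is locally
integrable for some $s>1/2$. By homogeneity,
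$\int d\gamma\,|\det K|^{-1/2}<\infty$, and the limit can be taken under the
integral sign:
\begin{equation}\label{EL}
Z_\Lambda[j]=\int\prod_{x\in\Lambda}d\gamma(\chi(x))\,
\frac{(2\pi)^{16}\,e^{\frac{i\pi}4\operatorname{sgn}K}}{|\det K|^{1/2}}\,
e^{-\frac i2Q\cdot K^{-1}Q}.
\end{equation}
Here $\operatorname{sgn}K$ is the signature.

For SU(2), the same bound applied to one cell with $Q=0$ gives, by monotone
convergence,
\[
\int d^{12}A\,e^{-\frac12\sum_{\mu<\nu}|[A_\mu,A_\nu]|^2}
\le(2\pi)^6\int d\gamma\,|\det K|^{-1/2}.
\]
The left side diverges~\cite{KS}. Indeed, in terms of the singular values of
the $3\times4$ matrix $A$, the action is $\frac12\sum_{i<k}s_i^2s_k^2$ and the
density is $\prod_is_i\prod_{i<k}|s_i^2-s_k^2|$. The region $s_1\ge2$,
$s_2,s_3\le1/s_1$ contributes at least $c\int_2^\infty ds_1/s_1$. We have
obtained the first result.

\medskip\noindent\textbf{(A)} \emph{For SU(3), $|\det(f\cdot\chi)|^{-s}$ is
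locally integrable on $\mathbb R^{48}$ for some $s>1/2$. For all $g>0$, all
finite $\Lambda$ and all real $j$, Eq.~\eqref{EL} holds, and the integral of
its modulus is $C^{|\Lambda|}$. Every unnormalized quark Green's function, at
any quark mass, is a finite sum of such integrals. For SU(2) the integral of
the modulus is infinite, even for one cell.}
\medskip

That $K$ is generically invertible is classical~\cite{MS}; (A) controls its
singularities at every point where it is not. The polynomial $\det K$ does not
involve the metric, so local integrability holds equally in Minkowski space.
It is also unaffected by the spin terms of Ref.~\cite{FGGS}, which translate
$\chi$ in $K$. One cannot, however, keep only the eight variables of one
Lorentz component of $\chi$, since $\det K$ then vanishes identically.

We turn to the reduction to a product of ordinary integrals. In the present
notation it says that $Z_\Lambda[j]/Z_\Lambda[0]=\prod_xz_x(j(x))$. This is
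true at $\epsilon=0$, by \eqref{KQdef}. If it were true at some $\epsilon>0$,
uniqueness of the Fourier transform would make the weight in \eqref{Z} a
product over cells. The action $S=\frac12\sum_x|F(x)|^2$ would then have no
mixed derivatives between cells. But
\begin{equation}
\frac{\partial^2S}{\partial A^a_2(x)\,\partial A^a_2(x+\hat1)}\bigg|_{A=0}
=-\frac1g ,
\end{equation}
and likewise in the other directions.

\medskip\noindent\textbf{(B)} \emph{If $N\ge3$ and $\Lambda$ contains two
nearest neighbors, $Z_\Lambda[j]$ is not a product of one-cell factors for any
finite $g$.}
\medskip

To find what replaces the product, we expand around $\epsilon=\kappa=0$. The
bound \eqref{M} supplies only finitely many moments of $A$, so we do not
expand in powers of $\epsilon$. We expand in the number of interacting cells.

An observable $O$ supported in a finite set $Y\subset\Lambda$ is a polynomial
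in the quark fields on $Y$, with coefficients that are measurable functions of
$A$ on $Y$. Let $\|O\|$ be the sum of the moduli of the coefficients; this
norm is submultiplicative. With $\rho_x=1+|A(x)|$, we require
\begin{equation}
|O|_*:=\sup_A\ \|O\|\prod_{x\in Y}\rho_x^{-2}<\infty .
\end{equation}
This allows any product of quark fields, transporters and plane waves,
together with up to two gluon fields in each cell of $Y$.

Let $F^0_{\mu\nu}=[A_\mu,A_\nu]$, and let $w(A)$ be the probability density
proportional to $e^{-|F^0|^2/2}$. Denote by $\E$ the normalized average with
weight $w\,e^{-\bar\psi\psi}$ in each cell. It factorizes over disjoint
supports, and each Grassmann monomial averages to $0$ or $\pm1$. The full
expectation is
\begin{equation}\label{ratio}
\langle O\rangle_\Lambda=
\frac{\E\big[O\prod_{x\in\Lambda}(1+b_x)\big]}
{\E\big[\prod_{x\in\Lambda}(1+b_x)\big]},\qquad
1+b_x=e^{-\frac12|F(x)|^2+\frac12|F^0(x)|^2+\kappa h_x}.
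\end{equation}
Each $b_x$ is even in the quark fields and is supported in
$S_x=\{x,x+\hat1,\dots,x+\hat4\}$.

Put $\eta=g^{-1/6}+|\kappa|$ and assume $\eta\le1$. The function
$e^{-|F|^2/4}$ has values in $[0,1]$ and Lipschitz constant at most one.
Factoring a difference of squares therefore gives
\[
\big|e^{-|F|^2/2}-e^{-|F^0|^2/2}\big|
\le|F-F^0|^{1/3}\big(e^{-|F|^2/4}+e^{-|F^0|^2/4}\big).
\]
Also $|F(x)-F^0(x)|\le C\epsilon\rho_x\prod_\mu\rho_{x+\hat\mu}$, and
$\|e^{\kappa h_x}-1\|\le C|\kappa|$ because $U$ is unitary. Using \eqref{M}
with $\alpha=11/3$, we find for arbitrary values of the neighboring fields
\begin{equation}\label{onecell}
\int d^{4n}A(x)\,w(A(x))\,\|b_x\|\,\rho_x^{10/3}
\le C\eta\prod_\mu\rho_{x+\hat\mu}^{1/3}.
\end{equation}

For $X\subset\Lambda$ let $b_X=\prod_{x\in X}b_x$. To bound $\E[Ob_X]$,
integrate the cells in the order used in Section~\ref{sec:Z}. A cell receives
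at most $\rho_x^2$ from $O$ and at most $\rho_x^{4/3}$ from its backward
neighbors, so \eqref{onecell} applies at each $x\in X$. Of the other cells, at
most $|Y|+4|X|$ contribute a factor bounded by $\int w\rho^{10/3}$, and the
rest contribute one. Thus
\begin{equation}\label{activity}
|\E[O\,b_X]|\le C_1^{|Y|}\,|O|_*\,(C_1\eta)^{|X|},
\end{equation}
including the case $O=1$, $Y=\emptyset$. The flat directions are now under
control, and the standard polymer argument~\cite{Polymer} applies. We give it
in full.

Call $x\ne y$ adjacent if $S_x\cap S_y\ne\emptyset$. A cell has $20$ adjacent
cells, so it lies in at most $(20e)^k$ connected sets of size $k$. Let $X^+$
consist of $X$ and all cells adjacent to it; then $|X^+|\le21|X|$. Set
\[
\theta=60e\cdot2^{21}C_1\eta ,
\]
and replace each $b_x$ by $\zeta b_x$, with $\zeta$ complex and
$|\zeta|\le1/\theta$. Then
\begin{equation}\label{half}
\sum_{X\ni x,\ X\text{ connected}}\big(2^{21}|\zeta|C_1\eta\big)^{|X|}
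\le\sum_{k\ge1}3^{-k}=\tfrac12 .
\end{equation}

For $T\subset\Lambda$ put $\Xi(T)=\E\prod_{x\in T}(1+\zeta b_x)$. We claim
that $|\Xi(T)|\ge\frac12|\Xi(T\setminus x)|>0$ for $x\in T$. Expanding the
product and isolating the connected component of $x$ gives
\[
\Xi(T)=\Xi(T\setminus x)+\sum_{x\in X\subset T,\ X\text{ connected}}
\zeta^{|X|}\,\E[b_X]\;\Xi(T\setminus X^+).
\]
By induction on $|T|$,
$|\Xi(T\setminus X^+)|\le2^{21|X|}|\Xi(T\setminus x)|$. The claim follows from
\eqref{activity} and \eqref{half}.

Next let $\hat Y=\{x\in\Lambda:S_x\cap Y\ne\emptyset\}$, so that
$|\hat Y|\le5|Y|$. In the numerator of \eqref{ratio}, collect into $X$ the
components that meet $\hat Y$:
\[
\langle O\rangle_\Lambda(\zeta)=\sum_X\zeta^{|X|}\,\E[Ob_X]\,
\frac{\Xi\big(\Lambda\setminus(X^+\cup\hat Y)\big)}{\Xi(\Lambda)} .
\]
The ratio has modulus at most $2^{21|X|+5|Y|}$. Assigning each component to a
point of $\hat Y$ that it contains, and using \eqref{half}, we get
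\[
|\langle O\rangle_\Lambda(\zeta)|
\le C_1^{|Y|}|O|_*\,2^{5|Y|}(3/2)^{5|Y|}.
\]
The function is analytic on the disc $|\zeta|\le1/\theta$, so Cauchy's
inequality gives
\begin{equation}\label{series}
\langle O\rangle_\Lambda(\zeta)=\sum_{k\ge0}a_k\zeta^k,\qquad a_0=\E[O],\qquad
|a_k|\le(3^5C_1)^{|Y|}|O|_*\,\theta^k .
\end{equation}

It remains to see which cells enter $a_k$. Measure distances in the maximum
norm, and let $Y_r$ be the set of cells within distance $r$ of $Y$. Give each
cell its own variable $\zeta_x$. The coefficient of a monomial in
$\{\zeta_x:x\in X\}$ can be computed with all other variables set to zero, and
any component of $X$ that misses $\hat Y$ then cancels in \eqref{ratio}. Each
$S_x$ has diameter one, so a surviving monomial of degree $k$ has all its
supports $S_x$ inside $Y_k$. Hence $a_k$ is the same for all
$\Lambda\supset Y_k$.

Similarly, fewer than $d$ of the sets $S_x$ cannot join two supports at
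distance $d$. The series of a connected two-point function therefore starts at
order $d$. Summing the tails of these series at $\zeta=1$ yields the third
result.

\medskip\noindent\textbf{(C)} \emph{Let $N\ge3$. There are constants $C_0$ and
$C$, depending only on $N$ and $N_f$, with the following property. If
$\theta=C_0(g^{-1/6}+|\kappa|)\le1/2$, the denominator of \eqref{ratio} is
nonzero. For every observable $O$ supported in $Y\ne\emptyset$, every $r\ge0$
and every finite $\Lambda\supset Y_r$,}
\begin{equation}\label{main}
\big|\langle O\rangle_\Lambda-\E[O]\big|\le C^{|Y|}|O|_*\,\theta,\qquad
\big|\langle O\rangle_\Lambda-\langle O\rangle_{Y_r}\big|
\le C^{|Y|}|O|_*\,\theta^{\,r+1}.
\end{equation}
\emph{In particular the limit $\Lambda\to\mathbb Z^4$ exists and obeys the
same bounds. If $O$ and $O'$ are supported in sets $Y$ and $Y'$ at distance
$d\ge1$, then}
\begin{equation}\label{cluster}
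\big|\langle OO'\rangle_\Lambda-\langle O\rangle_\Lambda
\langle O'\rangle_\Lambda\big|\le C^{|Y|+|Y'|}|O|_*|O'|_*\,\theta^{\,d}.
\end{equation}

The proof used only the unitarity of the transporter, so (C) also holds with
$\exp(-i\sqrt g\,A\cdot\tau)$ in place of \eqref{U}.

\section{Discussion and Summary}\label{sec:end}

Let $O$ be a product of SU(3) quark fields. By (A), $\langle O\rangle_{Y_r}$ is
a ratio of finite sums of absolutely convergent contact integrals \eqref{EL},
in at most $48(2r+1)^4|Y|$ variables. By (C), it differs from the
infinite-volume Green's function by $O(\theta^{r+1})$, with all quark loops
included. For fixed $O$, an accuracy $\Delta$ thus requires integrals of
dimension $O(\log^4(1/\Delta))$. The independent cells of Ref.~\cite{FGGS}
correspond to dropping the coupling $\partial\chi$, as in the leading term
$\E[O]$, and by (B) corrections cannot be avoided.

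As a second example, Eqs.~\eqref{main} and \eqref{cluster} give the connected
gluon propagator. In the original normalization of $A$,
\begin{equation}
\langle A^a_\mu(x)A^b_\nu(y)\rangle_{\rm conn}
=\frac1g\Big[\sigma\,\delta^{ab}\delta_{\mu\nu}\delta_{xy}
+O\big(\theta^{\max(1,|x-y|)}\big)\Big],\qquad
\sigma=\frac1{4n}\int d^{4n}A\;w\,|A|^2 .
\end{equation}
A leading contact term of order $1/g$ was proposed in Ref.~\cite{GGH},
provided that the $\chi$ integrals are well defined. Here its Euclidean
coefficient is finite and positive, and the whole remainder decays
exponentially.

These results have definite limits. The action \eqref{F} is not exactly gauge
invariant at finite cell size, and no continuum limit is taken. The decay
\eqref{cluster} is therefore not a statement about the mass gap of continuum
QCD. Statement (C) needs large $g$ and heavy quarks, and its constants are far
from optimal. For $N\ge4$ we have proved \eqref{delta}, (B) and (C), but
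absolute convergence at $\delta=0$ remains open.

In summary, the contact form of effective locality is exact and absolutely
convergent for SU(3) on cells. The reduction to finitely many integrations is
an approximation, and at strong coupling with heavy quarks it converges
exponentially fast.

\appendix

\section{Uniform Bound for One Cell}\label{app:A}

We prove \eqref{M}. The splitting into color blocks follows the strategy of
Ref.~\cite{AW}. For $u=(u_1,u_2)\in su(N)^2$ let
\[
L_u=-(\ad u_1)^2-(\ad u_2)^2\ge0 .
\]
Its determinant is homogeneous of degree $2n$ in $2n$ variables.

\emph{A lower bound on $\det L_u$.} Suppose $1\le|u|\le2$ and
$|u_1|\ge|u_2|$. Since $u_1$ is traceless, two of its consecutive eigenvalues
differ by at least $c$. This gap splits $N=N_1+N_2$, and after a conjugation
\[
su(N)=\mathfrak s\oplus\mathbb R\omega\oplus\mathfrak m,\qquad
\mathfrak s=su(N_1)\oplus su(N_2),\qquad u_1\in\mathfrak s\oplus\mathbb R\omega .
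\]
Here $\omega$ is a unit element proportional to the identity on each block,
and $\mathfrak m$ is the off-diagonal part, of dimension
$d=2N_1N_2\ge2(N-1)$. On $\mathfrak m$ we have $|[u_1,y]|\ge c|y|$.

The Weyl density of $su(N)$ is at most a constant times that of $\mathfrak s$
in this region. Integrals of nonnegative invariant functions of $u_1$ are thus
bounded by finitely many integrals over bounded parts of
$\mathfrak s\oplus\mathbb R\omega$ on which the gap persists.

Let $u'$ be the $\mathfrak s$-component of $u$, let $L'=L_{u'}$ act on
$\mathfrak s$, and let $\xi$ be the $\mathfrak m$-component of $u_2$. For
$z=z'+t\omega+y$,
\begin{align*}
|[u_1,z]|^2&\ge|[u_1',z']|^2+c|y|^2,\\
|[u_2',z']|^2+|[\xi,z'+t\omega]|^2&=|[u_2,z-y]|^2\le2|[u_2,z]|^2+C|y|^2 .
\end{align*}
Hence $z\cdot L_uz\ge c\,(|y|^2+z'\cdot L'z'+|[\xi,z'+t\omega]|^2)$. Take
determinants and eliminate $t$. Since $|[\xi,\omega]|$ is a positive constant
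times $|\xi|$,
\begin{equation}\label{detL}
\det L_u\ge c\,|\xi|^2\det(L'+P_\xi),\qquad
z'\cdot P_\xi z'=\min_t|[\xi,z'+t\omega]|^2 .
\end{equation}

It follows by induction that, for all $N\ge2$,
\begin{equation}\label{sub}
(\det L_u)^{-q}\ \text{ is locally integrable for }0<q<1 .
\end{equation}
On the shell $1\le|u|\le2$, drop $P_\xi$ in \eqref{detL}. The factor
$|\xi|^{-2q}$ is integrable because $d\ge2$, and $\det L'$ is the product of
the determinants for $N_1$ and $N_2$, equal to one for a block of size one.
Homogeneity extends the result from the shell to every ball.

\emph{An improvement for $N\ge3$.} Now $n'=\dim\mathfrak s>0$. Let $e$ be a
unit eigenvector of $L'$ for its least eigenvalue $\lambda$, so that
$\lambda\le(\det L')^{1/n'}$. Let $G_e(\xi)$ be the Gram determinant of
$[\xi,e]$ and $[\xi,\omega]$. Then
$e\cdot P_\xi e=G_e/|[\xi,\omega]|^2\ge cG_e$, and
$\det(L'+P_\xi)\ge(1+e\cdot P_\xi e/\lambda)\det L'$. Since $1+t\ge t^\beta$
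for $t\ge0$ and $0<\beta\le1$,
\begin{equation}\label{detL2}
\det L_u\ge c\,|\xi|^2\,G_e(\xi)^\beta\,(\det L')^{1-\beta/n'} .
\end{equation}

The quartic polynomial $G_e$ is nonzero for every unit $e\in\mathfrak s$.
Otherwise every $\xi$ would be an eigenvector of $(\ad\omega)^{-1}\ad e$ on
$\mathfrak m$. Some $e-t\omega\neq0$ would then commute with $\mathfrak m$,
which is impossible because $\mathfrak m$ generates $su(N)$.

For a polynomial $G$ of degree at most $k$ and $0<s<1/k$, the integral of
$|G|^{-s}$ over a fixed ball is at most $C\|G\|^{-s}$, where $\|G\|$ is the sum
of the moduli of its coefficients~\cite{RS}. By compactness,
$\int_{|\xi|\le2}G_e^{-1/5}\le C$ uniformly in $e$. Fix $1<p<N-1$, so that
$2p<d$. For small enough $\beta$, H\"older's inequality gives
\begin{equation}\label{Lp}
\sup_e\big\|\,|\xi|^{-2}G_e^{-\beta}\big\|_{L^p(|\xi|\le2)}<\infty .
\end{equation}

\emph{The integral.} Put $u=(A_1,A_2)$ and $v=(A_3,A_4)$. Permuting Lorentz
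indices preserves the form \eqref{FB}, so we may assume $|v|\le|u|$ and
$|A_2|\le|A_1|$. The region $|u|\le1$ is then bounded. Elsewhere use
$(1+|A|)^\alpha\le C|u|^\alpha$ and discard $|F_{34}|^2$.

The four components $F_{ik}$ with $i\le2<k$ make the integral over $v$ a
shifted Gaussian. For each of $A_3$ and $A_4$ its quadratic form is
\[
\sum_{i=1,2}(\ad A_i-\epsilon)^T(\ad A_i-\epsilon)=L_u+2\epsilon^2\ge L_u .
\]
The $v$ integral is therefore at most $C/\det L_u$, whatever $B$ may be.

On the shell $R\le|u|\le2R$, with $R=1,2,4,\dots$, rescale $u\to Ru$. The
measure $du/\det L_u$ is unchanged. After taking the supremum over $B$ at
fixed $u_1$, we may conjugate $u_1$ into block form. The
$\mathfrak m$-component of $F_{12}$ is $(R^2\ad u_1-\epsilon R)\xi$ plus a
constant. Since $\ad u_1$ is antisymmetric, its norm is at least
$cR^2|\xi-\xi_0|$ for some $\xi_0$. By \eqref{detL2}, each splitting
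contributes at most
\[
CR^\alpha\int_{|u'|\le2}du'\,(\det L')^{-1+\beta/n'}\,
\sup_{\xi_0}\int_{|\xi|\le2}d\xi\;|\xi|^{-2}G_e^{-\beta}\,
e^{-cR^4|\xi-\xi_0|^2}.
\]
By \eqref{Lp} and H\"older's inequality, the inner integral is at most
$CR^{-2d(1-1/p)}$. The outer one is finite by \eqref{sub}. Finally,
$2d(1-1/p)\ge4(N-1)(1-1/p)$, which tends to $4N-8>\alpha$ as $p\uparrow N-1$.
For $p$ close to $N-1$ the sum over shells converges, and \eqref{M} follows.

\section{Integrability of the SU(3) Halpern Determinant}\label{app:B}

We complexify, writing $\fg=sl_3(\mathbb C)$ and $n=8$. For a polynomial ideal
$I=(\varphi_1,\dots,\varphi_l)$, the log canonical threshold $\lct_xI$ is the
supremum of the $s$ for which $(\sum|\varphi_i|^2)^{-s}$ is integrable near the
complex point $x$. Let $R_k=\mathbb C[t]/(t^k)$. All dimensions are over
$\mathbb C$. We use three standard facts.

\begin{itemize}
\item[(i)] The sets $\{x:\lct_xI<s\}$ are Zariski closed. The threshold cannot
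increase when one shrinks $I$, restricts it to an affine subspace through $x$,
or replaces its generators by their lowest-order terms for positive weights on
the coordinates~\cite{DK,Mustata}.
\item[(ii)] Let $\Omega$ be Zariski open, and let $J_k$ be the set of zeros of
$I$ with coordinates in $R_k$ whose value at $t=0$ lies in $\Omega$. Then
$\min_{x\in\Omega}\lct_xI=\min_{k\ge1}(\operatorname{codim}J_k)/k$, and the
minimum is attained~\cite{Mustata,ELM}.
\item[(iii)] If $P$ is a real polynomial, $|P|^{-s}$ is locally integrable on
real space for $0<s<\min_x\lct_xP$. This follows from a resolution of
singularities defined over $\mathbb R$; see Ref.~\cite{Saito}.
\end{itemize}
By (iii), it suffices to prove that $\lct_\chi\det K>1/2$ for all $\chi$.

On the subspace $W=\{\chi_{12}=\chi_{34}=0\}$, of dimension $4n$, the matrix
$K$ only pairs $u=(A_1,A_2)$ with $v=(A_3,A_4)$:
\begin{equation}\label{square}
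K=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad \det K=(\det X)^2 .
\end{equation}
Restriction to $W$ can give no more than the borderline value $1/2$. We shall
show that this value is reached only along the generic part of
$\{\det X=0\}$, where $\chi_{12}$ and $\chi_{34}$ break up the square. The
method is to count matrices together with their kernel vectors over $R_k$; for
determinantal hypersurfaces studied through (ii), see also Ref.~\cite{BM}.

\emph{Step 1: a local computation.} For $u\in\fg^2$ let
$T_uz=([u_1,z],[u_2,z])$, and let $I$ be the ideal of the $8\times8$ minors of
$T_u:\fg\to\fg^2$. We claim that
\begin{equation}\label{94}
\lct_uI\ge9/4\qquad(u\ne0).
\end{equation}
The points where \eqref{94} fails form a closed subset of
$\mathbb P(\fg\otimes\mathbb C^2)$, invariant under $SL_3\times GL_2$. If this
set is not empty, Borel's fixed point theorem shows that it contains the
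highest weight vector $u^0=(E_{13},0)$. So we need only check $u^0$. By (i) we
may restrict to
\[
u_1=E_{13}+x'E_{21}+y'E_{32}+w'E_{31},\qquad
u_2=D+bE_{12}+xE_{21}+yE_{32}+wE_{31},
\]
where $D$ is traceless and diagonal, $d=D_{22}-D_{33}$ and $e=D_{11}-D_{33}$.

The kernel of $T_{u^0}$ has the basis
$\frac13\operatorname{diag}(1,-2,1)$, $E_{12}$, $E_{23}$, $E_{13}$. Consider
the entries $12,23,13,33,21,32$ of $[u_2,z]$ and the entries $32,22$ of
$[u_1,z]$. They all vanish at $u=u^0$, for every $z$. On the above basis they
form the rows of
\begin{equation}\label{matrix}
\begin{pmatrix}
-b&e-d&0&-y\\ 0&0&d&x\\ 0&0&b&e\\ 0&0&y&w\\
x&0&-w&0\\ -y&w&0&0\\ -y'&w'&0&0\\ 0&x'&-y'&0
\end{pmatrix}.
\end{equation}
Border this matrix by an invertible $4\times4$ block of $T_{u^0}$. One sees
that each nonzero $4\times4$ minor of \eqref{matrix} is the lowest-order term
of an element of the restricted ideal. The rows $1238$, $2678$, $4567$ and
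$4568$ give, up to sign,
\[
bx'(de-xb),\quad xy'(w'y-y'w),\quad w^2(w'y-y'w),\quad w^2(y'x-x'y).
\]
Give weight two to $b,w,x'$ and weight one to the other variables. The lowest
terms are
\[
m_0=bx'de,\qquad m_1=xy'w'y,\qquad m_2=w^2w'y,\qquad m_3=w^2y'x .
\]
They satisfy $m_0^4m_1^3m_2m_3=\Pi^4$, where $\Pi$ is the product of all nine
variables. Hence $\sum|m_i|^2\ge|\Pi|^{8/9}$, whose power $-s$ is locally
integrable on $\mathbb C^9$ for $s<9/4$. By (i), this proves \eqref{94}.

\emph{Step 2: counting kernel vectors.} Identify a point of $W$ with its matrix
$X$, and consider
\[
\Gamma_m=\{(X,u)\in W(R_m)\times\fg^2(R_m):X^Tu=0\}.
\]
The equations read $[\chi_{1k},u_1]+[\chi_{2k},u_2]=0$ for $k=3,4$. At fixed
$u$ they are, up to sign, two copies of the transpose of $T_u$. Let $\nu(u)$
be the dimension of the kernel of $T_u$ on $\fg(R_m)$. A matrix and its
transpose have the same Smith normal form, so the fiber of $\Gamma_m$ over $u$
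has dimension
\[
4nm-2\big(nm-\nu(u)\big)=2nm+2\nu(u).
\]

Write $u\ne0$ as $t^au'$, with $0\le a<m$, $u'\in\fg^2(R_{m-a})$ and
$u'(0)\ne0$. Then $\nu(u)=na+\nu(u')$. If $\nu(u')=k\ge1$, the Smith form shows
that $I$ vanishes to order at least $k$ on every lift of $u'$ to power series.
By \eqref{94} and (ii), such $u'$ have codimension at least $9k/4$. The part of
$\Gamma_m$ with given $a$ and $k$ therefore has dimension at most
\begin{equation}\label{count}
2n(m-a)-\tfrac94k+2nm+2na+2k=4nm-\tfrac k4 .
\end{equation}
The part with $k=0$, which we call $\Gamma_{m,a}$, is a vector bundle over the
dense open set where $T_{u'(0)}$ is injective. It is irreducible, of dimension
$4nm$. Thus $\dim\Gamma_m=4nm$, and the only components of that dimension are
$\{u=0\}$ and the closures of the $\Gamma_{m,a}$.

\emph{Step 3: the generic zero of $\det X$.} Take $m=1$. If $\det X$ vanished
identically, $\Gamma_1$ would have dimension at least $4n+1$. So
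$H=\{\det X=0\}$ is a hypersurface in $W$. Over a component of $H$ with generic
corank $l$, the kernel vectors form an irreducible set of dimension $4n-1+l$.
By Step 2, $l=1$ and this set has the same closure as $\Gamma_{1,0}$.

It follows that $H$ is irreducible, and that a generic $X\in H$ has a single
left kernel vector $u$, up to scale, with $[u_1,u_2]\ne0$. Exchanging the index
pairs $12$ and $34$ gives the same property for its right kernel vector $v$.
Let $H^\circ$ be a dense open subset of $H$ where both hold.

At a point of $H^\circ$, the kernel of $K$ is spanned by $(u,0)$ and $(0,v)$.
Turn on $\chi_{12}=\sigma p$ and $\chi_{34}=\sigma'q$, where
$p\cdot[u_1,u_2]\ne0$ and $q\cdot[v_1,v_2]\ne0$. The lowest-order term of
$\det K$ on this plane is a nonzero multiple of $\sigma\sigma'$. By (i),
$H^\circ$ is contained in the Zariski open set
\[
\Omega=\{\chi:\lct_\chi\det K\ge1\}.
\]

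\emph{Step 4: conclusion.} Suppose that $\lct_\chi\det K\le1/2$ somewhere. By
(ii), for some $k$ the zero set of $\det K$ over $R_k$ has an irreducible
component $V$ of codimension at most $k/2$. Put $m=\lceil k/2\rceil$.

Since $\det K$ is homogeneous, $V$ is a cone and contains the origin. Thus
$V\cap W(R_k)$ has a component $V'$ of codimension at most $m$ in $W(R_k)$. Let
$V''$ be the closure of its image in $W(R_m)$. It is irreducible, and
$\dim V''\ge4nm-m$.

By \eqref{square}, $\det X=0$ in $R_m$ on $V''$. By the Smith form, the kernel
of $X^T$ then has dimension at least $m$. The kernel vectors over a dense open
part of $V''$ therefore form an irreducible subset of $\Gamma_m$ of dimension
at least $4nm$, not contained in $\{u=0\}$. By Step 2, its closure is that of
some $\Gamma_{m,a}$.

Under $(X,u)\mapsto X(0)$, the set $\Gamma_{m,a}$ has the same image as
$\Gamma_{1,0}$, and this image is dense in $H$. Hence some point of $V'$ has
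its value at $t=0$ in $H^\circ\subset\Omega$. The points of $V$ with value in
$\Omega$ then form a dense open subset of $V$. Applying (ii) on $\Omega$ gives
$\operatorname{codim}V\ge k$, a contradiction. Therefore
$\min_\chi\lct_\chi\det K>1/2$, which completes the proof of (A).

\begin{thebibliography}{99}
\bibitem{FGGS} H. M. Fried, M. Gattobigio, T. Grandou and Y.-M. Sheu,
\emph{On QCD and Effective Locality}, arXiv:1003.2936.
\bibitem{Eikonal} H. M. Fried, Y. Gabellini, T. Grandou and Y.-M. Sheu,
Eur. Phys. J. C \textbf{65}, 395 (2010).
\bibitem{Halpern} M. B. Halpern, Phys. Rev. D \textbf{16}, 1798 (1977).
\bibitem{RLS} H. Reinhardt, K. Langfeld and L. von Smekal,
Phys. Lett. B \textbf{300}, 111 (1993).
\bibitem{Gluon} H. M. Fried, Y. Gabellini and T. Grandou,
\emph{Effective Locality in the pure gluon sector}, arXiv:2203.16456.
\bibitem{FGS} H. M. Fried, T. Grandou and Y.-M. Sheu,
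\emph{Non-perturbative QCD amplitudes in quenched and eikonal approximations},
arXiv:1207.5017.
\bibitem{GGH} Y. Gabellini, T. Grandou and R. Hofmann,
\emph{On the Yang--Mills propagator at strong coupling}, arXiv:2412.12124.
\bibitem{Review} H. M. Fried, Y. Gabellini, T. Grandou and P. H. Tsang,
Universe \textbf{7}, 481 (2021), Sec.~II\,C.
\bibitem{KS} W. Krauth and M. Staudacher, Phys. Lett. B \textbf{435}, 350 (1998).
\bibitem{AW} P. Austing and J. F. Wheater,
\emph{The Convergence of Yang--Mills Integrals}, arXiv:hep-th/0101071;
\emph{Convergent Yang--Mills Matrix Theories}, arXiv:hep-th/0103159.
\bibitem{OS} K. Osterwalder and E. Seiler, Ann. Phys. (N.Y.) \textbf{110}, 440 (1978).
\bibitem{VdF} H. Vairinhos and P. de Forcrand, JHEP \textbf{12} (2014) 038.
\bibitem{PSS} A. Patrascioiu, E. Seiler and I. O. Stamatescu,
Phys. Lett. B \textbf{107}, 364 (1981).
\bibitem{MS} M. A. Mostow and S. Shnider, Commun. Math. Phys. \textbf{90}, 417 (1983).
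\bibitem{Polymer} C. Gruber and H. Kunz, Commun. Math. Phys. \textbf{22}, 133 (1971);
R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\bibitem{RS} F. Ricci and E. M. Stein, J. Funct. Anal. \textbf{73}, 179 (1987).
\bibitem{DK} J.-P. Demailly and J. Koll\'ar,
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{34}, 525 (2001).
\bibitem{Mustata} M. Musta\c{t}\u{a}, J. Amer. Math. Soc. \textbf{15}, 599 (2002).
\bibitem{ELM} L. Ein, R. Lazarsfeld and M. Musta\c{t}\u{a},
Compositio Math. \textbf{140}, 1229 (2004).
\bibitem{Saito} M. Saito, \emph{On real log canonical thresholds}, arXiv:0707.2308.
\bibitem{BM} D. Bath and M. Musta\c{t}\u{a},
\emph{On singularities of determinantal hypersurfaces}, arXiv:2601.22072.
\end{thebibliography}

\end{document}
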